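\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\De{\Delta}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\fg{{\mathfrak g}}
\def\fp{{\mathfrak p}}
\def\fu{{\mathfrak u}}
\def\fn{{\mathfrak n}}
\def\geo{\partial_\infty}
\def\taumod{\tau_{mod}}
\def\simod{\sigma_{mod}}
\def\Flagt{\operatorname{Flag}_{\tau_{mod}}}
\def\Ad{\operatorname{Ad}}
\def\ol{\overline}
\def\Ra{\Rightarrow}

\begin{document}

\title{Characterizing relatively Morse subgroups}
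\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which nonelementary relatively Anosov subgroups of a semisimple Lie group are relatively Morse. The criterion is an algebraic condition on the peripheral subgroups. For full flags, and for line--hyperplane flags, it is equivalent to the Gromov hyperbolicity of the orbits in a Finsler metric. In general, hyperbolicity of the orbits is equivalent to being relatively Morse after a Pl\"ucker embedding, and we show that this is a strictly weaker property.
\end{abstract}

\tableofcontents

\section{Introduction}

A geometrically finite Kleinian group can be recognized from its dynamics on the limit set, and also from the geometry of the convex hull of that set. In higher rank, the Anosov subgroups of Labourie \cite{La} and Guichard--Wienhard \cite{GW} likewise have a dynamical and a geometric description: by the work of Kapovich, Leeb and Porti \cite{KLP1}, they are the asymptotically embedded subgroups and also the Morse subgroups.

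Kapovich and Leeb \cite{KL} extended both descriptions to relatively hyperbolic groups. A subgroup is {\em relatively asymptotically embedded} (now usually called {\em relatively Anosov}) if it is regular and antipodal and its limit set is an equivariant copy of its Bowditch boundary. It is {\em relatively Morse} if one of its Gromov models, horoballs included, has an equivariant Morse embedding into the symmetric space. Their main theorem \cite[Theorem 9.1]{KL} identifies the first condition with relative Finsler-straightness, and shows that the second implies relative uniform Finsler-straightness. It contains no implication leading back to the Morse condition.

Zhu and Zimmer \cite{ZZ1} proved that uniformity is automatic, apart from a degenerate case in reducible spaces. They also showed \cite{ZZ1,ZZ2} that relatively Anosov representations of geometrically finite rank one groups are relatively Morse if their cusps are almost homogeneous; this covers all geometrically finite Fuchsian groups (see also \cite{KOP}). In the other direction, Reyes and Wang \cite[Theorem D]{RW} proved that the orbits of relatively Morse subgroups are Gromov hyperbolic in Finsler metrics. They observed that the peripheral orbits are then ultrametric up to a bounded error, see \cite[Lemma 1.2]{W1}. By violating this necessary condition, Wang \cite{W1} recently constructed a relatively Anosov subgroup which is not relatively Morse. The distinction matters for applications: the global shadow lemma of Kim and Oh \cite{KO} and the counting theorem of \cite{W2} are proved for relatively Morse subgroups.

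In this paper we give a necessary and sufficient condition. Measure lengths in a Finsler metric $D$. We call a regular geodesic ray $r$ in the symmetric space a {\em spine} of a subgroup $\Pi$ if each $p\in\Pi$ moves $r(t)$ by a uniformly bounded amount from the time $t=\frac12D(o,po)$ on (Definition~\ref{dfn:spine}). For peripheral subgroups, the existence of a spine amounts to a property of a nilpotent Lie algebra, which we call {\em quasihomogeneity} (Definition~\ref{dfn:qh}). Our main result is Theorem~\ref{thm:main}. For nonelementary subgroups and, say, irreducible symmetric spaces, it gives the following picture, in which $\rho$ is a Pl\"ucker representation and $\Ga$ is assumed to be relatively asymptotically embedded:
$$
\begin{array}{ccccc}
\framebox{\parbox{3.2cm}{\centering $\Ga$ is\\ relatively Morse}}
&\Longleftrightarrow&
\framebox{\parbox{4.3cm}{\centering peripheral subgroups\\ have spines}}
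&\Longleftrightarrow&
\framebox{\parbox{4.5cm}{\centering peripheral subgroups\\ are quasihomogeneous}}
\\[3ex]
\Big\Downarrow&&&&\\[2ex]
\framebox{\parbox{3.2cm}{\centering $\rho(\Ga)$ is\\ relatively Morse}}
&\Longleftrightarrow&
\framebox{\parbox{4.3cm}{\centering $\Ga$-orbits are\\ Finsler-hyperbolic}}
&\Longleftrightarrow&
\framebox{\parbox{4.5cm}{\centering peripheral subgroups\\ are coarsely ultrametric}}
\end{array}
$$
The implications from the Morse conditions to hyperbolicity and on to ultrametricity are those of Reyes and Wang. Regarding the vertical arrow, we prove:

\begin{enumerate}
\item It can be reversed for full flag manifolds of arbitrary semisimple groups, and for relatively $P_1$-Anosov subgroups of $PGL(n,\R)$. In these cases the obstruction used in \cite{W1} is the only one.
\item It cannot be reversed in general. There is a relatively $P_2$-Anosov subgroup of some $PGL(n,\R)$ which is not relatively Morse, although its exterior square is relatively $P_1$-Morse. So, unlike the Anosov and relatively Anosov properties, the relatively Morse property cannot be tested in a Pl\"ucker representation.
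\item If the peripheral subgroups are virtually cyclic, then all six conditions hold.
\end{enumerate}

The definition of relatively Morse subgroups asks for some Gromov model, and the Groves--Manning space need not work \cite[Example 1.8]{ZZ2}. In section~\ref{sec:suff} we build the model inside the symmetric space from the translates of the spines. To obtain spines from a Morse embedding, we show in section~\ref{sec:unip} that the balls in an ultrametric unipotent group are weighted boxes, and we use this to replace a Morse quasiray by a Riemannian ray.

\section{Preliminaries and notation}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of the variables, and $a\asymp b$ if $a\lesssim b\lesssim a$. Terms which are not defined here are used as in \cite{KL}.

\subsection{Symmetric spaces and Finsler distances}\label{sec:notation}

Let $X$ be a symmetric space of noncompact type, $d$ its Riemannian distance and $G$ its group of type preserving isometries. A base point $o\in X$ gives a Cartan decomposition $\fg={\mathfrak k}\oplus\fp$. Let $d_\De$ be the distance with values in the Weyl chamber $\De$. We fix a face $\taumod\subseteq\simod$ invariant under the opposition involution $\iota$, and we drop it from terms such as regular and Morse. Let $S$ be the set of simple roots which do not vanish on $\taumod$, and put
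$$R(x,y)=\min_{\al\in S}\al(d_\De(x,y))=R(y,x).$$
A subset $Z\subset X$ is {\em uniformly regular} if $R\ge cd-C$ on $Z\times Z$ for some $c,C>0$. The notation $x_n\to\tau\in\Flagt$ means that $R(o,x_n)\to\infty$ and that $(x_n)$ flag-converges to $\tau$.

For $\al\in S$, let $\fn_\al$ be the nilradical of the corresponding maximal parabolic subalgebra, let $k=\dim\fn_\al$, and let $(\rho_\al,V_\al)$ be the subrepresentation of $\wedge^k\fg$ generated by $\wedge^k\fn_\al$. Its highest weight $\chi_\al$ is a positive multiple of the fundamental weight of $\al$. We call $\rho=\bigotimes_{\al\in S}\rho_\al$, acting on $V=\bigotimes V_\al$, the {\em Pl\"ucker representation}. We use inner products for which the stabilizer of $o$ acts orthogonally and $\fp$ symmetrically, and we denote singular values by $\si_1\ge\si_2\ge\dots$. The following facts are standard consequences of the Cartan decomposition, cf.\ \cite[\S3]{GGKW}. In them, $\pi$ is $\rho$ or one of the $\rho_\al$.

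\begin{itemize}
\item[(P1)] We have $\log\|\rho_\al(g)\|=\chi_\al(d_\De(o,go))$ and $\log\frac{\si_1}{\si_2}(\rho_\al(g))=\al(d_\De(o,go))$. Consequently $\log\frac{\si_1}{\si_2}(\rho(g))=R(o,go)$.
\item[(P2)] Each $\tau\in\Flagt$ determines, continuously and equivariantly, a line $L_\tau$ and a hyperplane $W_\tau\supseteq L_\tau$ in the space of $\pi$. If $\tau,\tau'$ are antipodal, then $L_{\tau'}\not\subset W_\tau$. For $\pi=\rho$ the converse holds.
\item[(P3)] If $g_no\to\tau$, then all accumulation points of $\pi(g_n)/\|\pi(g_n)\|$ have image $L_\tau$, and those of $\pi(g_n^{-1})/\|\pi(g_n^{-1})\|$ have kernel $W_\tau$. For $\pi=\rho$, the assertion about images implies conversely that $g_no\to\tau$.
\end{itemize}

Up to scale, the symmetric Finsler distances of type $\taumod$ from \cite[\S4.2]{KL} are the pseudo-metrics
\begin{equation}\label{eq:F}
F=\sum_{\al\in S}c_\al\,\chi_\al\circ d_\De,\qquad c_\al=c_{\iota\al}>0 .
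\end{equation}
They have the same geodesics. We mostly use the one with all $c_\al=1$ and denote it by $D$. Then $R\lesssim D\lesssim d$. The {\em height} of $g\in G$ is
$$h(g)=\tfrac12D(o,go)=\tfrac12\log\|\rho(g)\| .$$
We call $\taumod$ {\em nondegenerate} if $S$ contains a root of each simple factor of $\fg$. Then $D\asymp d$ and $\rho:G\to PGL(V)$ is injective.

For $G=PGL(n,\R)$, the type of the line--hyperplane flags will be called {\em projective}. For this type, $D(o,go)$ is a constant multiple of $\log(\|g\|\|g^{-1}\|)$.

\subsection{Gromov products}

We use Gromov products only for $D$, so $2(x|z)_y=D(x,y)+D(y,z)-D(x,z)$. The next lemma is a form of familiar estimates for products of matrices, compare \cite{Be}.

\begin{lem}\label{lem:gp}
(i) $R(x,z)\ge R(x,y)+R(y,z)-4(x|z)_y$ for all $x,y,z\in X$.

(ii) If $x_n\to\tau$ and $z_n\to\tau'$ with $\tau,\tau'$ antipodal, then $(x_n|z_n)_o$ is bounded.

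(iii) If $x_n\to\tau$ and $(o|z_n)_{x_n}$ is bounded, then $z_n\to\tau$.
\end{lem}
\begin{proof}
(i) By (P1), $R=2D-D_2$, where $D_2(go,g'o)=\log\|\wedge^2\rho(g^{-1}g')\|$. The function $D_2$ satisfies the triangle inequality.

For the other two parts write $[g]=\rho(g)/\|\rho(g)\|$, and note that
$$\|[g][g']\|=e^{-2(g^{-1}o|g'o)_o}=e^{-2(o|gg'o)_{go}} .$$

(ii) Write $x_n=g_n^{-1}o$ and $z_n=g_n'o$. By (P2) and (P3), the product of an accumulation point of $[g_n]$ with one of $[g_n']$ is nonzero.

(iii) Write $x_n=g_no$ and $z_n=g_ng_n'o$. The products $[g_n][g_n']$ stay away from $0$. So every accumulation point of $[g_ng_n']$ has image $L_\tau$, and (P3) applies.
\end{proof}

For a vector $v\neq0$ and a symmetric matrix $A$, the function $t\mapsto\log\|e^{tA}v\|$ is convex. Taking transposes and a supremum over $v$, we see that $D(o,\cdot)$ and $D_2(o,\cdot)$ are convex on $X$.

\subsection{Relatively hyperbolic subgroups}\label{sec:known}

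A regular subgroup $\Ga<G$ is {\em nonelementary} if its limit set $\La\subset\Flagt$ has at least three points. It is {\em relatively asymptotically embedded} if distinct points of $\La$ are antipodal and $\La$ is equivariantly homeomorphic to the boundary of a relatively hyperbolic structure on $\Ga$. Each point of $\La$ is then either conical or bounded parabolic, and not both. The parabolic points form finitely many orbits. Their stabilizers are the peripheral subgroups, and each of these has its parabolic point as its only limit point.

A subgroup is {\em relatively Morse} if it has a relatively hyperbolic structure with a Gromov model $Y$ and an equivariant Morse quasiisometric embedding $f:Y\to X$. Such a map sends ordered triples on geodesics uniformly close to ordered triples on Finsler geodesics. So for each $F$ as in \eqref{eq:F},
\begin{equation}\label{eq:add}
F(fy_1,fy_3)=F(fy_1,fy_2)+F(fy_2,fy_3)+O(1)
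\end{equation}
whenever $y_2$ lies within bounded distance of a geodesic $y_1y_3$. We will use the following results.

\begin{thm}[Kapovich--Leeb {\cite[Theorems 8.3 and 9.1]{KL}}]\label{thm:KL}
A subgroup is relatively uniformly Finsler-straight if and only if it is relatively asymptotically embedded with uniformly regular peripheral subgroups. Its orbits are then uniformly regular. Relatively Morse subgroups have these properties, with the same peripheral structure.
\end{thm}

\begin{thm}[Kapovich--Leeb--Porti {\cite{KLP2}}]\label{thm:KLP}
Let $f:Y\to X$ be a quasiisometric embedding of a proper geodesic space, with uniformly regular image. Then $Y$ is Gromov hyperbolic, $f$ is Morse, and $f$ extends, continuously at infinity, by a topological embedding $\geo Y\to\Flagt$.
\end{thm}

If $\Ga$ is nonelementary and relatively asymptotically embedded, then $\rho|_\Ga$ is relatively $P_1$-Anosov by (P1)--(P3) and \cite[Proposition 4.4]{ZZ1}. Let $|\ga|$ denote the distance from $e$ to $\ga$ in a Groves--Manning space of $\Ga$, that is, in a Cayley graph with combinatorial horoballs attached to the peripheral cosets. Applying \cite[Theorem 1.7]{ZZ1} to $\rho|_\Ga$ gives:\footnote{If $\det\rho$ takes the value $-1$, add it to $\rho$ as a summand.}

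\begin{thm}[Zhu--Zimmer]\label{thm:ZZ}
In this situation, $1+R(o,\ga o)\asymp1+D(o,\ga o)\asymp1+|\ga|$ for $\ga\in\Ga$.
\end{thm}

In particular, if $\taumod$ is nondegenerate, such a subgroup is relatively uniformly Finsler-straight.

Finally, let $\Pi$ be a peripheral subgroup of a relatively uniformly Finsler-straight subgroup. By \cite[\S5.3]{KL}, the eigenvalues of the elements of $\Ad(\Pi)$ have modulus one. We define the {\em hull} $\ol\Pi$ as the intersection of $G\subset GL(\fg)$ with the Zariski closure of $\Pi$. The structure theorem for discrete groups with such eigenvalues (\cite[\S8]{ZZ1}, see also \cite[Theorem 4.4]{CZZ}) states that
\begin{equation}\label{eq:hull}
\ol\Pi=M\ltimes U\quad\text{with $M$ compact, $U$ connected unipotent, and $\ol\Pi/\Pi$ compact.}
\end{equation}
Thus $Uo$ is at finite Hausdorff distance from $\Pi o$. So it is uniformly regular and has a single limit point in $\Flagt$, which $U$ fixes.

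\section{Unipotent subgroups}\label{sec:unip}

In this section, $U<G$ is a nontrivial connected unipotent subgroup with Lie algebra $\fu$. It is closed, $\exp:\fu\to U$ is a homeomorphism, and the maps $\rho_\al\circ\exp$ are polynomial on $\fu$. A family of nilpotent elements $N\in\fg$ is bounded if and only if the distances $d(o,e^No)$ are bounded, because the logarithm is a polynomial on unipotent matrices.

\subsection{Ultrametric orbits}

\begin{dfn}[Coarsely ultrametric]
A subgroup $\Pi<G$ is {\em coarsely ultrametric} for a Finsler distance $F$ if there is $C$ such that
$$F(o,pp'o)\le\max\{F(o,po),F(o,p'o)\}+C\qquad\text{for all }p,p'\in\Pi.$$
When $F$ is not specified, we mean $F=D$.
\end{dfn}

This property passes between subgroups whose orbits are at finite Hausdorff distance.

A basis $(N_i)$ of $\fu$ and weights $w_i>0$ determine linear {\em dilations} and a {\em gauge},
$$\de_TN_i=T^{w_i}N_i,\qquad \Bigl|\sum a_iN_i\Bigr|=\max_i|a_i|^{1/w_i},$$
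with $|\de_TN|=T|N|$. Weighted degrees of polynomials on $\fu$ refer to these dilations.

\begin{prop}\label{prop:gauge}
Let $F$ be as in \eqref{eq:F}. Suppose that $U$ is coarsely ultrametric for $F$ and that $u\mapsto F(o,uo)$ is proper on $U$. Then there are a gauge on $\fu$ and numbers $d_\al\ge0$ with $\sum c_\al d_\al=1$ such that
$$\|\rho_\al(e^N)\|\asymp(1+|N|)^{d_\al}\qquad(N\in\fu,\ \al\in S).$$
\end{prop}

For cusps of relatively Morse subgroups, the inequality in Step 1 below is due to Wang \cite[\S3]{W2}, who deduced that the balls in $\fu$ are comparable to parallelepipeds depending on the radius. We need a single basis which works at all scales.

\begin{proof}
Put $\nu(N)=\exp F(o,e^No)=\prod_\al\|\rho_\al(e^N)\|^{c_\al}\ge1$.

{\em Step 1.} We show that
\begin{equation}\label{eq:lin}
\nu(aA+bB)\lesssim\max\{\nu(A),\nu(B)\}\qquad(A,B\in\fu,\ |a|,|b|\le2).
\end{equation}
Let $n=\max\dim V_\al$. The matrix polynomials
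$$\Phi_\al(s)=\rho_\al\bigl(e^{s_1A}e^{s_2B}\cdots e^{s_{2n-1}A}e^{s_{2n}B}\bigr)$$
have degree $<n$ in each variable. Let $\|\Phi_\al\|_*$ be the largest norm of a coefficient. Every word of length $<n$ in $\rho_\al(A)$ and $\rho_\al(B)$ is a coefficient of $\Phi_\al$, and longer words vanish by Engel's theorem. Hence $\|\rho_\al(e^{aA+bB})\|\lesssim\|\Phi_\al\|_*$.

A product of $\#S$ nonzero scalar polynomials of degree $<n$ in each variable cannot vanish on the whole grid $\{0,1,\dots,n\cdot\#S\}^{2n}$. By the compactness of the unit spheres of $\|\cdot\|_*$, there is therefore $\epsilon>0$, independent of $A$ and $B$, such that some grid point $s$ satisfies $\|\Phi_\al(s)\|\ge\epsilon\|\Phi_\al\|_*$ for all $\al$ at once. So $\nu(aA+bB)\lesssim\exp F(o,uo)$ for a word $u$ of bounded length in $e^A$ and $e^B$. The ultrametric inequality now gives \eqref{eq:lin}.

{\em Step 2.} For $N\ne0$ we have $\nu(sN)\asymp s^{m(N)}$ as $s\to\infty$, where $m(N)>0$ by properness. Put $m(0)=0$. The function $m$ is invariant under nonzero scalars, so by \eqref{eq:lin} its sublevel sets are linear subspaces. Choose a basis $(N_i)$ adapted to them, so that
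$$m\Bigl(\sum a_iN_i\Bigr)=\max\{m(N_i):a_i\ne0\},$$
and put $w_i=1/m(N_i)$. Then $\nu(\de_TN)\asymp T$ as $T\to\infty$ for each eigenvector $N\neq0$ of the dilations. By \eqref{eq:lin}, $\nu(\de_TN)=O(T)$ for each $N\in\fu$.

Let $d_\al$ be the weighted degree of $\rho_\al\circ\exp$ and $E_\al$ its part of that degree. Then $T^{-d_\al}\rho_\al(e^{\de_TN})\to E_\al(N)$ locally uniformly. Evaluating at a point where no $E_\al$ vanishes gives $\sum c_\al d_\al\le1$, and evaluating at $N_1$ gives the opposite inequality. Thus
$$\nu_\infty(N):=\lim_{T\to\infty}T^{-1}\nu(\de_TN)=\prod_\al\|E_\al(N)\|^{c_\al}.$$
Since the dilations are linear, $\nu_\infty$ also satisfies \eqref{eq:lin}. Its zero set is therefore a linear subspace. This subspace is invariant under the dilations and contains no nonzero eigenvector of them, so it is trivial. Hence every $E_\al$ is bounded away from zero on the compact set $\{|N|=1\}$, and the assertion follows.
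\end{proof}

Under the hypotheses of the proposition, all the distances \eqref{eq:F} are proportional on $Uo$ up to bounded errors. So $U$ is coarsely ultrametric for all of them. Positive powers of gauges are gauges, and from now on we normalize the gauge so that
\begin{equation}\label{eq:gauge}
e^{h(e^N)}\asymp1+|N|,\qquad\log\|\rho_\al(u^{\pm1})\|=d_\al h(u)+O(1)\qquad(N\in\fu,\ u\in U).
\end{equation}
If $Uo$ is regular, then all $d_\al$ are positive.

\subsection{Spines}

\begin{dfn}[Spine]\label{dfn:spine}
A {\em spine} of a closed noncompact subgroup $\Pi<G$ is a regular Riemannian geodesic ray $r:[0,\infty)\to X$, parameterized by $D$-arclength, such that for some $C$
$$d(r(t),pr(t))\le C\qquad\text{for all }p\in\Pi\text{ and }t\ge h(p).$$
\end{dfn}

The condition does not depend on the base point $o$, and rescaling $D$ only changes the parameterization. A ray asymptotic to a spine is a spine. We can therefore take $r(t)=e^{tH}o$, where $H\in\fp$ is {\em normalized regular}, meaning that $D(o,e^Ho)=1$ and $R(o,e^Ho)>0$. If $\Pi$ has a spine, then $h$ is proper on $\Pi$.

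The union of the translates of a spine behaves like a horoball:

\begin{lem}\label{lem:cusp}
Let $r$ be a spine of $\Pi$ with $r(0)=o$ and $r(t)\to\tau\in\Flagt$.

(i) For $p\in\Pi$ and $s,s'\ge0$, put $t=\max\{s,s',h(p)\}$. Then
$$D(r(s),pr(s'))=2t-s-s'+O(1).$$

(ii) The set $\Pi\cdot r([0,\infty))$ is uniformly regular.

(iii) If $(p_n,s_n)$ diverges in $\Pi\times[0,\infty)$, then $p_nr(s_n)\to\tau$.
\end{lem}
\begin{proof}
Put $z=r(s)$, $z'=pr(s')$ and $\ell=2t-s-s'$. Going from $z$ to $z'$ through $r(t)$ and $pr(t)$ shows that $D(z,z')\le\ell+O(1)$ and $d(z,z')\lesssim\ell+1$. If $t=h(p)$, then $D(z,z')\ge D(o,po)-s-s'=\ell$. If $t=s'$, then $z'$ is uniformly close to $r(s')$, and if $t=s$, then $z$ is uniformly close to $pr(s)$. In each case (i) follows.

By (i), the product $(z|z')_{r(t)}$ is uniformly bounded. Lemma~\ref{lem:gp}(i) gives $R(z,z')\ge\ell\cdot R(o,r(1))-O(1)$, which proves (ii). Taking $z=o$ and using Lemma~\ref{lem:gp}(iii), we obtain (iii).
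\end{proof}

For ultrametric groups, spines can be recognized on a basis of the Lie algebra.

\begin{lem}\label{lem:test}
Suppose that $U$ has a gauge satisfying \eqref{eq:gauge}. Let $H\in\fp$ be normalized regular with
\begin{equation}\label{eq:test}
\|\Ad(e^{-tH})N_i\|\lesssim e^{-w_it}\qquad\text{for all $i$ and all }t\ge0.
\end{equation}
Then $e^{tH}o$ is a spine of $U$.
\end{lem}
\begin{proof}
If $N=\sum a_iN_i$ and $h(e^N)\le t$, then $|a_i|\lesssim e^{w_it}$. So $\Ad(e^{-tH})N$ is uniformly bounded.
\end{proof}

\subsection{Straightening}

A Morse embedding will at first provide only the following weaker object.

\begin{dfn}[Coarse spine]
A {\em coarse spine} of a subgroup $\Pi<G$ is a family of points $(x_t)_{t\ge0}$ in $X$ such that, for some $c,C>0$ and all $t\ge0$,

(a) $d(x_t,px_t)\le C$ for all $p\in\Pi$ with $h(p)\le t$;

(b) $D(o,x_t)\le t+C$;

(c) $R(o,x_t)\ge c\,d(o,x_t)-C$.
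\end{dfn}

Spines are coarse spines. A change of base point can be compensated by a shift of the parameter $t$. Conditions (b) and (c) imply that $d(o,x_t)\lesssim t+1$.

\begin{prop}\label{prop:straighten}
Suppose that $U$ has a coarse spine, and let $M<G$ be a compact subgroup normalizing $U$. Then $U$ is coarsely ultrametric and $MU$ has a spine.
\end{prop}
\begin{proof}
Choose $o$ fixed by $M$. For $u,u'\in U$ and $t=\max\{h(u),h(u')\}$, conditions (a) and (b) give
$$D(o,uu'o)\le2D(o,x_t)+D(x_t,uu'x_t)\le2t+O(1).$$
So $U$ is coarsely ultrametric. By (a), $h$ is proper on $U$, and Proposition~\ref{prop:gauge} provides a gauge satisfying \eqref{eq:gauge}. Moreover, each $t\ge0$ is the height of some $u\in U$, and $2t\le2D(o,x_t)+D(x_t,ux_t)$. Thus (a) alone implies
\begin{equation}\label{eq:lower}
D(o,x_t)\ge t-O(1).
\end{equation}

Next we arrange that $M$ fixes the points $x_t$. Let $x_t'$ be the circumcenter of $Mx_t$. It is fixed by $M$ and lies in the closed convex hull of $Mx_t$. Conjugation by $M$ preserves $U$ and $h$, so all points of $Mx_t$ satisfy (a). Displacement functions are convex, so $x_t'$ satisfies (a), and hence \eqref{eq:lower}. The functions $d(o,\cdot)$, $D(o,\cdot)$ and $D_2(o,\cdot)$ are convex and $M$-invariant, so they are no larger at $x_t'$ than at $x_t$. Therefore $D(o,x'_t)=t+O(1)$, and $R=2D-D_2$ gives $R(o,x_t')\ge R(o,x_t)-O(1)$. It follows that $(x_t')$ is a coarse spine, and we use it in place of $(x_t)$.

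For $t\ge1$ write $x_t=e^{tH_t}o$ with $H_t\in\fp$. The vectors $H_t$ are bounded and fixed by $M$. Let $H$ be their limit along some sequence $t\to\infty$. By (b), (c) and \eqref{eq:lower}, $H$ is normalized regular.

By \eqref{eq:gauge}, there is $\epsilon>0$ such that $\exp(\epsilon e^{w_it}N_i)$ has height $\le t$ for all large $t$. So (a) implies that $e^{w_it}\Ad(e^{-tH_t})N_i$ is bounded. The convex function
$$s\mapsto w_is+\log\|\Ad(e^{-sH_t})N_i\|$$
is thus bounded above at $s=0$ and $s=t$, and hence on $[0,t]$, by a constant independent of $t$. Fixing $s$ and passing to the limit in $t$, we obtain \eqref{eq:test}. By Lemma~\ref{lem:test}, $e^{tH}o$ is a spine of $U$. Since $M$ fixes it pointwise, it is a spine of $MU$.
\end{proof}

\subsection{Quasihomogeneous subgroups}

Let $H\in\fp$ be normalized regular, with $e^{\pm tH}o\to\tau_\pm$ as $t\to+\infty$. Let $\fn_H$ be the sum of the eigenspaces of $\operatorname{ad}H$ with positive eigenvalues. For a subalgebra $\fu\subseteq\fn_H$, the limit
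$$\fu_H=\lim_{t\to+\infty}\Ad(e^{-tH})\fu$$
exists in the Grassmannian. It is the graded subalgebra spanned by the lowest nonzero eigencomponents of the elements of $\fu$.

\begin{dfn}[Quasihomogeneous]\label{dfn:qh}
The group $U$ is {\em quasihomogeneous} with respect to $H$ if $\fu\subseteq\fn_H$ and $e^N\tau_-$ is antipodal to $\tau_-$ for every $N\in\fu_H-\{0\}$. A subgroup $\Pi$ with hull \eqref{eq:hull} is {\em quasihomogeneous} if $U$ is quasihomogeneous with respect to some $H$.
\end{dfn}

By (P2), the condition says that one weighted homogeneous polynomial on $\fu_H$, the corner entry of $\rho(e^N)$, vanishes only at the origin.

\begin{prop}\label{prop:qh}
The ray $e^{tH}o$ is a spine of $U$ if and only if $U$ is quasihomogeneous with respect to $H$.
\end{prop}
\begin{proof}
The ray is a spine if and only if $\Ad(e^{-tH})N$ is uniformly bounded for $N\in\fu$ and $t\ge h(e^N)$. Applied to all multiples of $N$, this bound forces $\Ad(e^{-tH})N\to0$. So we may assume in both directions that $\fu\subseteq\fn_H$.

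For $N\in\fu$ with $\|N\|\ge1$, let $t_N\ge0$ be the time at which $N'=\Ad(e^{-t_NH})N$ has norm one. The logarithmic derivative of $t\mapsto\|\Ad(e^{-tH})N\|$ lies between two negative constants. Hence the ray is a spine if and only if $t_N\le h(e^N)+O(1)$, that is, if and only if
\begin{equation}\label{eq:corner}
e^{-2t_N}\|\rho(e^N)\|=\bigl\|e^{-t_N}\rho(e^{t_NH})\cdot\rho(e^{N'})\cdot e^{-t_N}\rho(e^{-t_NH})\bigr\|
\end{equation}
stays away from zero as $N\to\infty$.

As $N\to\infty$, we have $t_N\to\infty$, and the accumulation points of $N'$ are exactly the unit vectors $N_\infty\in\fu_H$. The outer factors in \eqref{eq:corner} converge to projections $\pi_\pm$ with images $L_{\tau_\pm}$ and kernels $W_{\tau_\mp}$. So the accumulation values of \eqref{eq:corner} are the numbers $\|\pi_+\rho(e^{N_\infty})\pi_-\|$. By (P2), such a number is nonzero if and only if $e^{N_\infty}\tau_-$ is antipodal to $\tau_-$. It suffices to test unit vectors in Definition~\ref{dfn:qh}, because $e^{tH}$ fixes $\tau_-$ and dilates $\fu_H$.
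\end{proof}

\subsection{From ultrametric orbits to spines}

Here we treat the cases in which the ultrametric inequality produces a spine. We assume that $Uo$ is uniformly regular and has a single limit point in $\Flagt$.

\begin{prop}\label{prop:borel}
If $\dim U=1$, or if $\taumod=\simod$ and $U$ is coarsely ultrametric, then $U$ has a spine.
\end{prop}
\begin{proof}
In both cases $U$ has a gauge satisfying \eqref{eq:gauge}; for $\dim U=1$ this holds because $\rho_\al\circ\exp$ is a polynomial in one variable.

By the Jacobson--Morozov and Karpelevich--Mostow theorems, each $N_i$ belongs to an $sl_2$-triple with $[H_i,N_i]=2N_i$, and the corresponding subgroup has a totally geodesic hyperbolic plane as the orbit of some point $o_i$. Both ends of the horocycle $e^{sN_i}o_i$ converge to the endpoint $\xi_i\in\geo X$ of the ray $e^{tH_i}o_i$.

We claim that $Uo$ has only one accumulation point $\xi\in\geo X$. For $\dim U=1$ we have just seen this. If $\taumod=\simod$, then the $\chi_\al$ are linear coordinates on $\De$, so by \eqref{eq:gauge} the direction of $d_\De(o,uo)$ converges as $u\to\infty$. The chamber containing the direction of $uo$ converges by assumption, and the claim follows. Thus $\xi_i=\xi$ for all $i$. By uniform regularity, the ray $o\xi$ has the form $e^{tH}o$ with $H$ normalized regular.

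The Cartan decomposition in $SL(2,\R)$ gives $2h(e^{sN_i})=D(o_i,e^{H_i}o_i)\log s+O(1)$ as $s\to\infty$. Comparing with \eqref{eq:gauge}, we find $D(o_i,e^{H_i}o_i)=2/w_i$. So the asymptotic rays $e^{tH}o$ and $e^{tw_iH_i/2}o_i$ have the same speed, and $e^{-tH}e^{tw_iH_i/2}$ is bounded for $t\ge0$. Since $\Ad(e^{-tw_iH_i/2})N_i=e^{-w_it}N_i$, condition \eqref{eq:test} holds.
\end{proof}

\begin{prop}\label{prop:proj}
If $G=PGL(n,\R)$, the type $\taumod$ is projective and $U$ is coarsely ultrametric, then $U$ has a spine.
\end{prop}
\begin{proof}
We regard $U$ as a group of unipotent matrices and rescale $D$ so that $D(o,go)=\log(\|g\|\|g^{-1}\|)$. For the first simple root $\al$, the norm $\|\rho_\al(u)\|$ is a fixed power of $\|u\|$. So Proposition~\ref{prop:gauge} gives a gauge with $\|e^N\|\asymp e^{h(e^N)}\asymp1+|N|$.

For a vector $v$ and a covector $\varphi$, let $a(v)$ and $b(\varphi)$ be the weighted degrees of the polynomials $N\mapsto e^Nv$ and $N\mapsto\varphi\circ e^N$. They lie in $[0,1]$, except that $a(0)=b(0)=-\infty$. We claim that
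\begin{equation}\label{eq:drop}
a(N_iv)\le a(v)-w_i,\qquad b(\varphi\circ N_i)\le b(\varphi)-w_i .
\end{equation}
Put $\|v\|_T=\sup_{|N|\le T}\|e^Nv\|$ for $T\ge1$. For fixed $v\neq0$ this is $\asymp T^{a(v)}$. The matrix $T^{w_i}N_i$ is the logarithm of $u=\exp(T^{w_i}N_i)$, so it is a linear combination of $1,u,\dots,u^{n-1}$ with universal coefficients. If $|N|\le T$ and $0\le k<n$, the ultrametric inequality gives $|\log(e^Nu^k)|\le CT$. Hence $T^{w_i}\|N_iv\|_T\lesssim\|v\|_{CT}$. This proves the first inequality, and the second is proved in the same way.

The sublevel sets of $a$ form a flag in $\R^n$, and so do the annihilators of the sublevel sets of $b$. Choose a basis $(e_j)$ adapted to both flags, with dual basis $(e_j^*)$, and take $o$ to be the inner product for which it is orthonormal. Put
$$a_j=a(e_j),\qquad b_j=b(e_j^*),\qquad\eta_j=\tfrac12(b_j-a_j),\qquad H=\operatorname{diag}(\eta_j)\ \text{modulo scalars}.$$
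If $e_j^*(N_ie_k)\ne0$, then $a_j\le a(N_ie_k)\le a_k-w_i$ and $b_k\le b(e_j^*\circ N_i)\le b_j-w_i$. So $\eta_j-\eta_k\ge w_i$, and \eqref{eq:test} holds.

It remains to check that $H$ is normalized regular. Let $L\subseteq W$ be the limit flag of $U$. For $N\ne0$, the matrix $\lim T^{-1}e^{\de_TN}$ is nonzero and, as in (P3), has image $L$ and kernel $W$. Hence $\{a<1\}=W$, and $\{b<1\}$ is the annihilator of $L$. So exactly one index $k$ has $a_k=1$. The covector $e_k^*$ annihilates $W$ and is therefore $U$-invariant, which gives $b_k=0$. Likewise, exactly one index $j$ has $b_j=1$, and for it $a_j=0$. Thus the extreme eigenvalues of $\operatorname{diag}(\eta_j)$ are $\pm\frac12$, and both are simple.
\end{proof}

\section{Relatively Morse subgroups}

\subsection{From Morse embeddings to spines}

\begin{thm}\label{thm:nec}
Let $\Pi$ be a peripheral subgroup of a nonelementary relatively Morse subgroup. Then $\ol\Pi$ has a spine, and $\Pi$ is coarsely ultrametric and quasihomogeneous.
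\end{thm}
\begin{proof}
By Theorem~\ref{thm:KL}, $\Pi$ has a hull $\ol\Pi=M\ltimes U$ as in \eqref{eq:hull}. In view of Propositions~\ref{prop:straighten} and~\ref{prop:qh}, it suffices to find a coarse spine of $U$.

We first find one for $\Pi$. Let $f:Y\to X$ be an equivariant Morse embedding of a Gromov model. Let $q$ be a unit speed ray from a point $y\in Y$ to the point $\zeta\in\geo Y$ fixed by $\Pi$, and take $o=f(y)$. For $p\in\Pi$, consider the thin triangle with vertices $y,py,\zeta$. There are points $q(s_p)$ and $pq(s_p')$ uniformly close to each other and to a geodesic from $y$ to $py$. The elements of $\Pi$ change a horofunction at $\zeta$ by a uniformly bounded amount \cite[\S3.2]{KL}, so $s_p'=s_p+O(1)$. Hence $d_Y(q(s),pq(s))$ is uniformly bounded for $s\ge s_p$.

Put $\phi(s)=D(o,fq(s))$. By \eqref{eq:add},
$$h(p)=\phi(s_p)+O(1),\qquad\phi(s')-\phi(s)=D(fq(s),fq(s'))+O(1)\quad(s\le s').$$
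Since $f$ is a uniformly regular quasiisometric embedding, $\phi$ is a coarsely increasing quasiisometry of $[0,\infty)$. Choose $s(t)$ with $\phi(s(t))=t+O(1)$ and put $x_t=fq(s(t))$. Conditions (b) and (c) are clear. If $h(p)\le t$, then $s_p\le s(t)+O(1)$, which gives (a). So $(x_t)$ is a coarse spine of $\Pi$.

To pass to $U$, write $x_t=g_to$. For each $p\in\Pi$, the family $\Ad(g_t^{-1}pg_t)$, $t\ge0$, is bounded. Choose $p_1,\dots,p_n\in\Pi$ whose images span the linear hull of $\Ad(\Pi)$ in $\operatorname{End}(\fg)$. This subspace is Zariski closed, so it contains $\Ad(\ol\Pi)$. Let $B\subset\ol\Pi$ be compact with $\ol\Pi=\Pi B$. The elements of $\Ad(B)$ are linear combinations of the $\Ad(p_j)$ with bounded coefficients. So $\Ad(g_t^{-1}bg_t)$, and with it $d(x_t,bx_t)$, is bounded uniformly in $b\in B$ and $t$. Every $u\in U$ has the form $pb$ with $h(p)\le h(u)+c$ for a constant $c$. Hence $(x_{t+c})$ is a coarse spine of $U$.
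\end{proof}

\subsection{From spines to Morse embeddings}\label{sec:suff}

\begin{thm}\label{thm:suff}
Let $\Ga<G$ be nonelementary and relatively asymptotically embedded. If every peripheral subgroup has a spine, then $\Ga$ is relatively Morse.
\end{thm}

If there are no peripheral subgroups, this is proved in \cite{KLP1}. So let $\tau_1,\dots,\tau_m\in\La$, $m\ge1$, represent the orbits of parabolic points. Let $\Pi_i$ be the stabilizer of $\tau_i$ and $r_i$ a spine of $\Pi_i$ starting at $o$. By Lemma~\ref{lem:cusp}, $r_i(t)\to\tau_i$ and $\Pi_i$ is uniformly regular. Hence $\Ga o$ is uniformly regular, by Theorem~\ref{thm:KL}.

Choose compact sets $Q_i\subset\La-\{\tau_i\}$ with $\Pi_iQ_i=\La-\{\tau_i\}$. For a parabolic point $\la=\ga\tau_i$ put
$$Z_\la=\ga\Pi_i\cdot r_i([0,\infty)),$$
and let $Z$ be the union of all the $Z_\la$. Divergent sequences in $Z_\la$ converge to $\la$, by Lemma~\ref{lem:cusp}(iii). We first look at sequences which run through infinitely many of these sets.

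\begin{lem}\label{lem:conv}
Let $\la_n$ be pairwise distinct parabolic points with $\la_n\to\la\in\La$, and let $z_n\in Z_{\la_n}$. Then $z_n\to\la$.
\end{lem}
\begin{proof}
It suffices to prove this for a subsequence, so we may assume that $\la_n\in\Ga\tau_i$ for a fixed $i$. Pick a parabolic point $\la'\ne\la$. For large $n$ we can choose $\ga_n$ with $\ga_n\tau_i=\la_n$ and $\ga_n^{-1}\la'\in Q_i$. The $\ga_n$ are distinct, so after extraction $\ga_n^{\pm1}o\to\la_\pm\in\La$. By (P3) and antipodality, the maps $\ga_n^{\pm1}$ converge to $\la_\pm$ locally uniformly on $\La-\{\la_\mp\}$.

Suppose that $\la_+=\la'$. Then $\la\ne\la_+$, so both $\ga_n^{-1}\la$ and $\ga_n^{-1}\la_n=\tau_i$ converge to $\la_-$. Thus $\ga_n^{-1}\la\to\tau_i$ while $\ga_n^{-1}\la'\in Q_i$. This makes the parabolic point $\la'$ conical, which is impossible.

Hence $\la_+\ne\la'$, and $\la_-=\lim\ga_n^{-1}\la'\in Q_i$. In particular $\la_-\ne\tau_i$, and so $\la_+=\lim\ga_n\tau_i=\la$. After extraction, the points $\ga_n^{-1}z_n\in Z_{\tau_i}$ are bounded or converge to $\tau_i$. In either case
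$$(o|z_n)_{\ga_no}=(\ga_n^{-1}o\,|\,\ga_n^{-1}z_n)_o$$
is bounded, in the second case by Lemma~\ref{lem:gp}(ii). Now Lemma~\ref{lem:gp}(iii) gives $z_n\to\la$.
\end{proof}

Next we show that $Z_\la$ is seen from any other $Z_{\la'}$ through a single orbit point.

\begin{lem}\label{lem:gate}
There is $C$ with the following property. For any distinct parabolic points $\la\in\Ga\tau_i$ and $\la'$ there is $\ga\in\Ga$ with $\ga\tau_i=\la$ such that
$$(z|z')_{\ga o}\le C\qquad\text{for all }z\in Z_\la,\ z'\in Z_{\la'}.$$
\end{lem}
\begin{proof}
Choose $\ga$ with $\ga\tau_i=\la$ and $\ga^{-1}\la'\in Q_i$. If no constant works, then after translating by $\ga^{-1}$ we obtain, for some $i$, points $z_n\in Z_{\tau_i}$ and $z_n'\in Z_{\la'_n}$ with $\la_n'\in Q_i$ and $(z_n|z_n')_o\to\infty$. Both sequences diverge, so $z_n\to\tau_i$. After extraction, the $\la_n'$ converge and are either all equal or pairwise distinct. By Lemma~\ref{lem:cusp}(iii) or Lemma~\ref{lem:conv}, $(z_n')$ converges to a point of $Q_i$. That point is antipodal to $\tau_i$, contradicting Lemma~\ref{lem:gp}(ii).
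\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
{\em Step 1. The set $Z$ is uniformly regular.} The sets $Z_\la$ and $\Ga o$ are uniformly regular with common constants. Let $z\in Z_\la$ and $z'\in Z_{\la'}$ with $\la\ne\la'$. Let $a\in Z_\la$ and $a'\in Z_{\la'}$ be the orbit points given by Lemma~\ref{lem:gate} for $(\la,\la')$ and $(\la',\la)$. Then $(z|z')_a\le C$, and also $(a|z')_{a'}\le C$ because $a\in Z_\la$. Applying Lemma~\ref{lem:gp}(i) twice, we get
\begin{equation}\label{eq:three}
\begin{split}
R(z,z')&\ge R(z,a)+R(a,a')+R(a',z')-8C\\
&\ge c\bigl(d(z,a)+d(a,a')+d(a',z')\bigr)-C'
\end{split}
\end{equation}
with uniform $c,C'>0$. The last expression is at least $c\,d(z,z')-C'$.

{\em Step 2. The model.} Let $Y$ be the graph with vertex set $\Ga\times\{1,\dots,m\}\times\N_0$ defined as follows. Put $f(\ga,i,k)=\ga r_i(k)$, and join distinct vertices $v,v'$ by an edge of length one if $d(fv,fv')\le C_0$. We take $C_0$ larger than the constants of the spines, the numbers $d(o,r_i(1))$, and the displacements of $o$ by the generators used for the Groves--Manning space. Extending $f$ geodesically over the edges, we obtain an equivariant Lipschitz map $f:Y\to X$. Its image lies in a bounded neighborhood of $Z$, so it is uniformly regular.

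We say that the vertex $(\ga,i,k)$ {\em belongs} to $\ga\tau_i$. A sequence of distinct vertices has a subsequence whose terms belong to one parabolic point, or to distinct ones which converge. By Lemmas~\ref{lem:cusp}(iii) and~\ref{lem:conv}, the images of this subsequence converge to a point of $\La$. In particular, only finitely many vertices are mapped into any bounded set. So $Y$ is locally finite, and the flag accumulation set of $f(Y)$ is $\La$. The group $\Ga$ acts freely on the vertices, and hence properly discontinuously on $Y$.

{\em Step 3. The graph is connected and $f$ is a quasiisometric embedding.} We must show for all vertices that
\begin{equation}\label{eq:qi}
d_Y(v,v')\lesssim1+d(fv,fv').
\end{equation}

Suppose first that $v=(\ga,i,k)$ and $v'=(\ga p,i,k')$ with $p\in\Pi_i$, that is, they belong to the same parabolic point. Put $t=\lceil\max\{k,k',h(p)\}\rceil$. The vertices $(\ga,i,t)$ and $(\ga p,i,t)$ are adjacent or equal. So $d_Y(v,v')\le2t-k-k'+1$, and \eqref{eq:qi} follows from Lemma~\ref{lem:cusp}(i).

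Suppose next that $v=(\ga,i,0)$ and $v'=(\ga',i',0)$. Cut a geodesic from $\ga$ to $\ga'$ in the Groves--Manning space at its vertices in $\Ga$. This gives $\ga^{-1}\ga'=s_1\cdots s_n$ with $\sum|s_j|=|\ga^{-1}\ga'|$, where each $s_j\neq e$ is a generator or lies in one of $\Pi_1,\dots,\Pi_m$. By the first case, the uniform regularity of $\Ga o$ and Theorem~\ref{thm:ZZ},
$$d_Y(v,v')\lesssim1+\sum_j\bigl(1+d(o,s_jo)\bigr)\lesssim1+\sum_j|s_j|\lesssim1+d(\ga o,\ga'o).$$

Finally, let $v,v'$ belong to different parabolic points $\la,\la'$, and put $z=fv$, $z'=fv'$. The points $a,a'$ of Step 1 are images of vertices with $k=0$ belonging to $\la$ and $\la'$. The two previous cases give $d_Y(v,v')\lesssim1+d(z,a)+d(a,a')+d(a',z')$. By \eqref{eq:three}, this is $\lesssim1+d(z,z')$.

{\em Step 4. The graph is a Gromov model.} By Theorem~\ref{thm:KLP}, $Y$ is hyperbolic, $f$ is Morse, and $f$ induces an equivariant homeomorphism $\geo Y\to\La$. So every point of $\geo Y$ is conical or bounded parabolic, and the stabilizers of the parabolic points are the given peripheral subgroups. The paths $k\mapsto(e,i,k)$ are quasigeodesic rays. Since $\geo Y$ has more than one point, each of them lies in a bounded neighborhood of a geodesic line. Their translates contain all vertices, so $Y$ is taut. For such an action, Bowditch \cite[Propositions 6.12 and 6.13]{Bo} provides an invariant family of disjoint horoballs centered at the parabolic points, with cocompact complement. Hence $Y$ is a Gromov model.
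\end{proof}

\section{Subgroups with Finsler-hyperbolic orbits}

\subsection{Hyperbolicity and the Pl\"ucker representation}

We call a subset of $X$ {\em $F$-hyperbolic} if the restriction of $F$ to it satisfies Gromov's four point condition: for some $C$ and all points $x,y,z,w$ of the subset,
\begin{equation}\label{eq:four}
F(x,z)+F(y,w)\le\max\{F(x,y)+F(z,w),\,F(y,z)+F(x,w)\}+C .
\end{equation}

\begin{lem}[Reyes--Wang \cite{RW}]\label{lem:RW}
The orbits of a relatively Morse subgroup are $F$-hyperbolic for every $F$ as in \eqref{eq:F}.
\end{lem}
\begin{proof}
We include the short argument. Approximate the geodesics joining four points of the Gromov model by a tree with four legs and a middle segment, each possibly degenerate. By \eqref{eq:add}, the three sums in \eqref{eq:four} for the image points equal $A$, $A+2B$ and $A+2B$, in some order and up to a bounded error. Here $A$ is the total $F$-length of the legs and $B\ge0$ that of the middle segment.
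\end{proof}

\begin{thm}\label{thm:hyp}
Let $\taumod$ be nondegenerate, and let $\Ga<G$ be nonelementary and relatively asymptotically embedded. Then the following are equivalent:

(a) $\Ga o$ is $F$-hyperbolic for some symmetric Finsler metric $F$ of type $\taumod$;

(b) $\Ga o$ is $F$-hyperbolic for every such $F$;

(c) the peripheral subgroups are coarsely ultrametric;

(d) $\rho(\Ga)<PGL(V)$ is relatively Morse for the projective type.
\end{thm}
\begin{proof}
Besides $\rho$, we use the embedding $\rho'=(\rho_\al)_{\al\in S}$ of $G$ into $G'=\prod PGL(V_\al)$. We give $G'$ the face type which is projective in each factor. By (P1)--(P3), both $\rho(\Ga)$ and $\rho'(\Ga)$ are relatively asymptotically embedded, with the same peripheral structure as $\Ga$. Below, $\Pi$ is a peripheral subgroup with hull $M\ltimes U$ and limit point $\tau$.

(a)$\Ra$(c). This is a version of \cite[Lemma 1.2]{W1}. The orbit $Uo$ is $F$-hyperbolic. Let $u_n\to\infty$ in $U$. Since $U$ acts trivially on the line $L_\tau\subset V_\al$, (P3) gives $\|\rho_\al(uu_n)\|/\|\rho_\al(u_n)\|\to1$ for each $u\in U$. Hence $F(x,u_no)-F(o,u_no)\to0$ for each $x\in Uo$. Putting $w=u_no$ in \eqref{eq:four} and letting $n\to\infty$, we see that $U$ is coarsely ultrametric for $F$. By Proposition~\ref{prop:gauge}, it is so for $D$.

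(c)$\Ra$(d). By Proposition~\ref{prop:proj}, $\rho(U)$ has a spine. By Proposition~\ref{prop:straighten}, so does $\rho(MU)$, and hence $\rho(\Pi)$. Now apply Theorem~\ref{thm:suff}.

(d)$\Ra$(a). We have $\log(\|\rho(g)\|\|\rho(g)^{-1}\|)=2D(o,go)$, so Lemma~\ref{lem:RW} gives (a) for $F=D$.

(c)$\Ra$(b). Equip the symmetric space of $PGL(V_\al)$ with the Finsler metric $F_\al$ given by $\log(\|g\|\|g^{-1}\|)$. By \eqref{eq:gauge}, the height of $\rho_\al(u)$ for $F_\al$ is $d_\al h(u)+O(1)$, with $d_\al>0$. So $\rho_\al(U)$ is coarsely ultrametric, and by Proposition~\ref{prop:proj} it has a spine $r_\al$, which we parameterize by $F_\al$-arclength. The ray $t\mapsto(r_\al(d_\al t))_\al$ in the product is regular, and $\rho'(u)$ moves it by a bounded amount for $t\ge h(u)$. In any metric $\sum k_\al F_\al$ with $k_\al>0$, its speed is $\kappa=\sum k_\al d_\al$ and the height of $\rho'(u)$ is $\kappa h(u)+O(1)$. After reparameterization it is therefore a spine of $\rho'(U)$. As before, it follows that $\rho'(\Ga)$ is relatively Morse. The metric $\frac12\sum c_\al F_\al$ restricts on its orbit to the metric \eqref{eq:F}, so Lemma~\ref{lem:RW} gives (b).

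(b)$\Ra$(a) is trivial.
\end{proof}

\subsection{An ultrametric cusp without a spine}

\begin{thm}\label{thm:example}
For some $n$, and for the type $\taumod$ of the flags of dimensions $(2,n-2)$, there is a relatively asymptotically embedded subgroup $\Ga\cong\Z^2*\Z$ of $PGL(n,\R)$ with the following properties. Its orbits are $D$-hyperbolic, and $\wedge^2\Ga<PGL(\wedge^2\R^n)$ is relatively Morse for the projective type, but $\Ga$ is not relatively Morse.
\end{thm}

As in \cite{Co} and \cite{W1}, the peripheral subgroup acts by translations on a space of polynomials. Ours are vector valued. They are modeled on a phenomenon known from systems of differential equations: a matrix symbol may have an elliptic determinant without being elliptic in the sense of Douglis and Nirenberg \cite{DN}.

\begin{proof}
{\em Step 1. The representation.} Give the coordinates of $\xi=(x,y)\in\R^2$ the weights $3$ and $4$, and put $|\xi|=\max\{|x|^{1/3},|y|^{1/4}\}$. All degrees below are weighted. Let
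$$q=x^{16}+y^{12},\qquad A=x^7y\begin{pmatrix}x^4\\y^3\end{pmatrix}\begin{pmatrix}y^3&-x^4\end{pmatrix},\qquad P=qI+A .$$
Then $q$ is homogeneous of degree $48$ and $A$ of degree $49$. The trace and determinant of $A$ vanish, so
\begin{equation}\label{eq:det}
\det P(\xi)=q(\xi)^2\asymp|\xi|^{96}.
\end{equation}
On the other hand, for all nonzero $v,v'\in\R^2$,
\begin{equation}\label{eq:entry}
\langle Av,v'\rangle=x^7y\,(v_1'x^4+v_2'y^3)(v_1y^3-v_2x^4)\not\equiv0 .
\end{equation}

Let $W$ be the space of polynomial maps $\R^2\to\R^2$ of degree $\le46$. Write $W=V_+\oplus W_0$, where $V_+\cong\R^2$ consists of the constants and $W_0$ of the maps vanishing at the origin. Put $V_-=\{Pv:v\in\R^2\}\cong\R^2$. We identify $\R^n$ with the orthogonal sum $V_+\oplus W_0\oplus V_-$, using the standard inner products on $V_\pm$.

Let $(u_\xi\varphi)(\zeta)=\varphi(\zeta+\xi)$. For $\varphi=Pv\in V_-$ we have
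$$\varphi(\zeta+\xi)=\varphi(\zeta)+P(\xi)v+\psi(\zeta,\xi),$$
where every monomial of $\psi$ involves both $\zeta$ and $\xi$. So $\psi$ has degree $\le49-3=46$ in each of them, and $\psi(\cdot,\xi)\in W_0$. Thus $U=\{u_\xi\}\cong\R^2$ is a unipotent subgroup of $SL(n,\R)$. The block of $u_\xi$ mapping $V_-$ to $V_+$ is $P(\xi)$, and all other blocks are $O(|\xi|^{46})$ as $\xi\to\infty$.

{\em Step 2. The subgroup.} Since $\si_1(P(\xi))\lesssim|\xi|^{49}$ for large $\xi$, equation \eqref{eq:det} gives $\si_2(P(\xi))\gtrsim|\xi|^{47}$. So both singular values of the block $P(\xi)$ dominate the rest of $u_\xi$. Singular values are $1$-Lipschitz in the operator norm, and therefore
\begin{equation}\label{eq:sv}
\si_2(u_\xi)\gtrsim|\xi|^{47},\qquad\si_3(u_\xi)\lesssim|\xi|^{46},\qquad\|\wedge^2u_\xi\|\asymp|\xi|^{96}\qquad(\xi\to\infty).
\end{equation}
For the same reason, the two leading left singular directions of $u_\xi$ span a plane converging to $V_+$, and the two leading right singular directions span a plane converging to $V_-=W^\perp$. As $u_\xi^{-1}=u_{-\xi}$, the group $U$ is regular with the single limit flag $V_+\subset W$.

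The ping-pong theorem of Zhu and Zimmer \cite[Proposition 12.2]{ZZ2} applies to any discrete unipotent subgroup which is regular and has a single limit flag. For $\{u_\xi:\xi\in\Z^2\}$ it yields a finite index subgroup $\Pi$ and a relatively asymptotically embedded free product $\Ga=\Pi*\Z$ whose peripheral subgroups are the conjugates of $\Pi$. The hull of $\Pi$ is $U$.

Rescale $D$ so that $D(o,go)=\log(\|\wedge^2g\|\|\wedge^2g^{-1}\|)$. By \eqref{eq:sv},
\begin{equation}\label{eq:96}
h(u_\xi)=96\log(1+|\xi|)+O(1).
\end{equation}
Since $|\xi+\xi'|\le|\xi|+|\xi'|$, the group $\Pi$ is coarsely ultrametric. By Theorem~\ref{thm:hyp}, $\Ga o$ is $D$-hyperbolic. The subgroup $\wedge^2\Ga$ is relatively asymptotically embedded for the projective type, and its peripheral subgroups are coarsely ultrametric as well. It is relatively Morse by Proposition~\ref{prop:proj} and Theorem~\ref{thm:suff}.

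{\em Step 3. There is no spine.} Suppose that $\Ga$ is relatively Morse. By Theorem~\ref{thm:nec}, $U$ has a spine $e^{tH}o$. Here $H$ is a symmetric matrix with an orthonormal eigenbasis $(e_j)$ and eigenvalues $\eta_1\ge\dots\ge\eta_n$, and the normalization reads
$$\eta_1+\eta_2-\eta_{n-1}-\eta_n=1 .$$
By Lemma~\ref{lem:cusp}(iii), the spine converges to the flag $V_+\subset W$. So $e_1,e_2\in V_+$ and $e_{n-1},e_n\in V_-$. By \eqref{eq:entry}, the entries $\langle u_\xi e_n,e_1\rangle$ and $\langle u_\xi e_{n-1},e_2\rangle$ are polynomials of degree exactly $49$. For generic $(x_0,y_0)$ and $\xi=(T^3x_0,T^4y_0)$, both have size $\asymp T^{49}$ as $T\to\infty$.

The matrices $e^{-tH}u_\xi e^{tH}$ with $t=h(u_\xi)$ are bounded, and $t=96\log T+O(1)$ by \eqref{eq:96}. Looking at the two entries, we obtain
$$49\le96(\eta_1-\eta_n),\qquad49\le96(\eta_2-\eta_{n-1}).$$
Adding these gives $98\le96$, a contradiction.
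\end{proof}

\section{Comparing the conditions}

We now assemble the results of the paper.

\begin{thm}\label{thm:main}
Let $\Ga<G$ be a nonelementary regular subgroup.

(i) The following are equivalent:
\begin{itemize}
\item $\Ga$ is relatively Morse;
\item $\Ga$ is relatively asymptotically embedded and its peripheral subgroups have spines;
\item $\Ga$ is relatively uniformly Finsler-straight and its peripheral subgroups are quasihomogeneous.
\end{itemize}

(ii) Suppose that $\taumod$ is nondegenerate and $\Ga$ is relatively asymptotically embedded. Then the following are equivalent:
\begin{itemize}
\item the orbits of $\Ga$ are hyperbolic for some, equivalently every, symmetric Finsler metric of type $\taumod$;
\item the peripheral subgroups are coarsely ultrametric;
\item $\rho(\Ga)$ is relatively Morse for the projective type.
\end{itemize}

(iii) In the setting of (ii), these conditions hold if $\Ga$ is relatively Morse. The converse is true if $\taumod=\simod$, and if $G=PGL(n,\R)$ and $\taumod$ is projective. It is false in general.

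(iv) If $\Ga$ is relatively uniformly Finsler-straight with virtually cyclic peripheral subgroups, then it is relatively Morse.
\end{thm}
\begin{proof}
(i) The first condition implies the third by Theorems~\ref{thm:KL} and~\ref{thm:nec}. The third implies the second by Theorem~\ref{thm:KL} and Propositions~\ref{prop:qh} and~\ref{prop:straighten}. The second implies the first by Theorem~\ref{thm:suff}.

(ii) was proved as Theorem~\ref{thm:hyp}.

(iii) The first assertion is Lemma~\ref{lem:RW}. In the two special cases, Propositions~\ref{prop:borel} and~\ref{prop:proj} give spines for the unipotent radicals of the peripheral hulls. Proposition~\ref{prop:straighten} then gives spines for the peripheral subgroups, and (i) applies. Theorem~\ref{thm:example} is the counterexample.

(iv) The unipotent radicals are one-dimensional, so Propositions~\ref{prop:borel} and~\ref{prop:straighten} again provide spines.
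\end{proof}

By (i), only the peripheral subgroups matter. This gives a global counterpart to the stability under small type preserving deformations proved in \cite{ZZ1}.

\begin{cor}
Let $\Ga,\Ga'<G$ be nonelementary and relatively asymptotically embedded. Suppose that each peripheral subgroup of $\Ga'$ is conjugate in $G$ into a peripheral subgroup of $\Ga$. If $\Ga$ is relatively Morse, then so is $\Ga'$.
\end{cor}
\begin{proof}
Having a spine is invariant under conjugation and passes to infinite subgroups.
\end{proof}

\end{document}
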